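\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\nulld}{\hat{d}}
\newcommand{\nullL}{\hat{L}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Global hyperbolicity and completeness]{Global hyperbolicity and completeness\\ of the null distance: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C50 (primary), 53C23, 83C05}
\keywords{Global hyperbolicity, null distance, time functions, completeness}

\begin{document}

\begin{abstract}
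Burtscher and Garc\'ia-Heveling showed that the globally hyperbolic spacetimes are exactly those on which some time function has a complete null distance. We give a short proof from first principles. The time function is a locally finite sum of functions of one simple kind: up to time reversal, the maximum of a bump function over the causal past of a point. No prior existence theorem for time functions or Cauchy surfaces is used, and neither are volume functions or the Lorentzian distance.
\end{abstract}

\maketitle

\section{Introduction}

Global hyperbolicity is the causality condition under which the Cauchy problem for wave equations is well posed, and it plays in Lorentzian Geometry much the role that completeness plays in Riemannian Geometry. Geroch~\cite{Ger} characterized it in 1970 by the existence of a Cauchy time function, and Bernal and S\'anchez~\cite{BeSa} later made such functions smooth. In 2022, Burtscher and Garc\'ia-Heveling~\cite{BGH} turned the analogy with completeness into a theorem. The purpose of this note is to prove their theorem by elementary means.

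A spacetime $(M,g)$ is a connected, time-oriented, smooth Lorentzian manifold of signature $(-,+,\ldots,+)$. Causal vectors are nonzero, and causal curves are locally Lipschitz. We write $p\leq q$ if $p=q$ or a future-directed causal curve runs from $p$ to $q$, and $p\ll q$ if a future-directed timelike curve does. The corresponding futures and pasts are denoted by $J^\pm$ and $I^\pm$.

\begin{defn}
A spacetime is \emph{globally hyperbolic} if it contains no closed causal curve and $J^+(p)\cap J^-(q)$ is compact for all $p,q\in M$.
\end{defn}

The metric structure in question was introduced by Sormani and Vega~\cite{SoVe}.

\begin{defn}
A \emph{time function} is a continuous $\tau\colon M\to\real$ with $\tau(p)<\tau(q)$ whenever $p\leq q$ and $p\neq q$. It is \emph{Cauchy} if every inextendible causal curve meets each set $\tau^{-1}(s)$, $s\in\real$, exactly once.

A path $\beta$ is \emph{piecewise causal} if it consists of finitely many causal curves, each directed either to the future or to the past. If $x_0,\ldots,x_k$ are the successive endpoints of these pieces, its \emph{null length} is
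\[
 \nullL_\tau(\beta):=\sum_{i=1}^k|\tau(x_i)-\tau(x_{i-1})|.
\]
The \emph{null distance} $\nulld_\tau(p,q)$ is the infimum of the null lengths of such paths from $p$ to $q$.
\end{defn}

In general $\nulld_\tau$ is only a pseudometric, so definiteness is part of the following statement.

\begin{thm}[{Burtscher--Garc\'ia-Heveling \cite[Thms.~1.4 and 4.2(i)]{BGH}}]\label{mainthm}
For a spacetime $(M,g)$ the following are equivalent:
\begin{enumerate}
 \item $(M,g)$ is globally hyperbolic.
 \item $(M,\nulld_\tau)$ is a complete metric space for some time function $\tau$.
\end{enumerate}
Moreover, every $\tau$ as in \textup{(ii)} is a Cauchy time function.
\end{thm}

The difficulty lies in finding $\tau$. In \cite{BGH} it is supplied by a theorem of Bernard and Suhr~\cite[Thm.~3]{BeSu}, also proved by Minguzzi~\cite{MinCone}, which comes out of the theory of closed cone fields. It provides a smooth function that grows along causal curves at least as fast as the arclength of a complete Riemannian metric. Smoothness plays no role in Theorem~\ref{mainthm}, however, and the continuous version has a very short proof.

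\begin{thm}\label{thm:steep}
Let $(M,g)$ be globally hyperbolic and let $h$ be a Riemannian metric on $M$, with length functional $L_h$. Then there is a time function $\tau$ such that every future-directed causal curve $\gamma\colon[a,b]\to M$ satisfies
\begin{equation}\label{eq:steep}
 \tau(\gamma(b))-\tau(\gamma(a))\geq L_h(\gamma).
\end{equation}
\end{thm}

Our contribution is the proof. Constructions in the tradition of Geroch \emph{integrate} a weight $\varphi$ over the causal past, and must then estimate how fast the integral grows. We take the \emph{maximum} instead:
\[
 u(q):=\max_{p\leq q}\varphi(p).
\]
If $\varphi$ is a local time coordinate multiplied by a cutoff, then $u$ is continuous and monotone on all of $M$, and it is \emph{equal} to that coordinate where the cutoff is $1$. Hence there is nothing to estimate. Summing such functions and their time duals gives $\tau$. We compare this with earlier constructions in Section~\ref{ssec:alt}. Other Lorentzian analogues of the Hopf--Rinow Theorem, based on different notions of completeness, can be found in \cite{HeLa,MinOrder}.

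We take three textbook facts for granted (see \cite{BEE,MinRev} for the causality theory).
\begin{enumerate}
 \item[(A)] The sets $I^\pm(p)$ are open and have $p$ in their closure, and $p\ll q\leq r$ implies $p\ll r$. In particular, if $O$ is open, then $J^+(O)=I^+(O)$ is open.
 \item[(B)] Every manifold carries a complete Riemannian metric \cite{NoOz}.
 \item[(C)] Let $h$ be complete, and let $\gamma_n\colon[0,\infty)\to M$ be future-directed causal curves with a common initial point, parametrized by $h$-arclength. Then a subsequence converges, uniformly on compact intervals, to a future-directed causal curve $\gamma\colon[0,\infty)\to M$ that is future inextendible, i.e., has no limit at $\infty$. This is the Limit Curve Lemma \cite[Lem.~14.2]{BEE}.
\end{enumerate}

Section~\ref{sec:time} contains the proof of Theorem~\ref{thm:steep}, and Section~\ref{sec:complete} that of Theorem~\ref{mainthm}. Section~\ref{sec:uniform} is a supplement on which neither proof depends. There we recover, by mollification, the refinement \cite[Thm.~4.2(ii)]{BGH} concerning completely uniform temporal functions.


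\section{Steep time functions}\label{sec:time}

This section is devoted to Theorem~\ref{thm:steep}. Throughout, $(M,g)$ is globally hyperbolic and $h$ is a Riemannian metric on $M$.

\subsection{Causal preliminaries}

The following facts are well known (see \cite{BeSa2,MinRev}). We include their proofs in order to start from the definition.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
 \item The relation $\leq$ is closed. If $K$ is compact, then $J^\pm(K)$ are closed and $J^+(K)\cap J^-(K)$ is compact.
 \item Every relatively compact open neighborhood $U$ of a point $x$ contains an open neighborhood $V$ of $x$ such that causal curves with both endpoints in $V$ stay in $U$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose $p\leq q_n\to q$, and pick $r\gg q$. Eventually $q_n$ lies in the compact set $J^+(p)\cap J^-(r)$, so $p\leq q$. Thus all $J^+(p)$, and dually all $J^-(q)$, are closed. Now suppose $p_n\leq q_n$ with $p_n\to p$ and $q_n\to q$. Each $p'\ll p$ satisfies $p'\leq q_n$ eventually, hence $p'\leq q$. Letting $p'\to p$ gives $p\leq q$.

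For compact $K$, closedness of $J^\pm(K)$ follows by passing to subsequences. Cover $K$ by finitely many sets $I^+(a_i)\cap I^-(b_i)$. Then the closed set $J^+(K)\cap J^-(K)$ lies in the compact set $\bigcup_{i,j}J^+(a_i)\cap J^-(b_j)$.

(ii) Otherwise there are $p_n\leq r_n\leq q_n$ with $p_n,q_n\to x$ and $r_n\in\partial U$. By (i), an accumulation point $r\in\partial U$ of $(r_n)_n$ satisfies $x\leq r\leq x$. Since $r\neq x$, this yields a closed causal curve.
\end{proof}

\subsection{Maxima over causal pasts}

We call a function $u$ \emph{isotone} if $p\leq q$ implies $u(p)\leq u(q)$. We call it \emph{$h$-steep} on an open set $W$ if it is smooth there and $du(v)\geq\|v\|_h$ for all future-directed causal $v\in TW$. In that case $u$ satisfies \eqref{eq:steep} for curves in $W$, by integration.

\begin{lem}\label{lem:max}
Let $K$ be compact and $x\notin J^+(K)\cap J^-(K)$. Then there is a continuous isotone function $u\colon M\to\real$ that vanishes on $K$ and is $h$-steep on a neighborhood of $x$.
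\end{lem}

\begin{proof}
We may assume that $x\notin J^-(K)$. In the other case, reverse the time orientation and change the sign of the resulting function.

Choose a smooth function $t$ on $M$ with $t(x)=1$ and $dt_x=-g(T,\cdot)$, where $T\in T_xM$ is future-directed timelike. If $T$ is scaled to be large enough, then $t$ is positive and $h$-steep on a relatively compact open neighborhood $U$ of $x$. Since $J^-(K)$ is closed, we can take $U$ disjoint from it. Let $V\subseteq U$ be as in Lemma~\ref{lem:basic}(ii). Let $\chi\colon M\to[0,1]$ be continuous, compactly supported in $V$, and equal to $1$ on an open neighborhood $W$ of $x$. Put
\[
 \varphi:=\chi t\geq0,\qquad u(q):=\max_{p\in J^-(q)}\varphi(p).
\]
The maximum exists because $J^-(q)$ is closed and $\supp\varphi$ is compact. The function $u$ is isotone because $\leq$ is transitive, and it vanishes on $K$ because $\varphi$ vanishes on $J^-(K)$.

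To see that $u$ is continuous, observe that
\[
 \{u>c\}=J^+(\{\varphi>c\})\quad(c\geq0),\qquad
 \{u\geq c\}=J^+(\{\varphi\geq c\})\quad(c>0).
\]
The first set is open by (A). The second is closed by Lemma~\ref{lem:basic}(i), since $\{\varphi\geq c\}$ is compact. For the remaining values of $c$ the superlevel sets are all of $M$.

Finally, let $q\in W$, and let $p\leq q$ with $\varphi(p)>0$. Both points lie in $V$, so a causal curve from $p$ to $q$ stays in $U$, where $t$ increases along it. Hence
\[
 \varphi(p)\leq t(p)\leq t(q)=\varphi(q).
\]
Thus $u=t$ on $W$, and so $u$ is $h$-steep there.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:steep}}

\begin{proof}[\unskip\nopunct]
By Lemma~\ref{lem:basic}(i) we can inductively choose compact sets $K_n$, $n\geq0$, with union $M$, such that $K_0=K_1=\emptyset$ and
\[
 K_n\subseteq J^+(K_n)\cap J^-(K_n)\subseteq\interior K_{n+1}.
\]
The compact shells $S_n:=K_{n+2}\setminus\interior K_{n+1}$ cover $M$, and $S_n$ is disjoint from $J^+(K_n)\cap J^-(K_n)$. By Lemma~\ref{lem:max}, $S_n$ is covered by finitely many open sets $W_{n,i}$, each with a continuous isotone function $u_{n,i}$ that vanishes on $K_n$ and is $h$-steep on $W_{n,i}$. Define
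\[
 \tau:=\sum_{n,i}u_{n,i}.
\]
On $K_m$ all terms with $n\geq m$ vanish. Hence the sum is locally finite and $\tau$ is continuous.

Given a future-directed causal curve $\gamma\colon[a,b]\to M$, divide it into finitely many arcs, each contained in some $W_{n,i}$. Along such an arc $u_{n,i}$ grows by at least the $h$-length of the arc, and no other summand decreases. Adding over the arcs gives \eqref{eq:steep}. In particular, $\tau$ is a time function.
\end{proof}

\subsection{Alternative approaches}\label{ssec:alt}

The closest earlier argument, and the shortest one known to us, is that of Minguzzi~\cite{MinSteep}. It is stated for the condition $g(\nabla\tau,\nabla\tau)\leq-1$ and adapts readily to $h$-steepness. Its summands are the volume functions $q\mapsto\int_{J^\mp(q)}\varphi\,d\mu_g$, and it has two substantial inputs. One is Geroch's theorem, which provides a Cauchy surface separating the regions where the past and the future functions are used. The other is the theorem of Chru\'sciel, Grant and Minguzzi~\cite{CGM} that these volume functions are $C^1$ with timelike or vanishing gradient, whose proof involves Jacobi fields and the null cut locus. The construction of M\"uller and S\'anchez~\cite{MuSa}, adapted to $h$-steepness in \cite[App.~B]{BFS}, also starts from Geroch's theorem.

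Here the second input is replaced by the identity $u=t$ in Lemma~\ref{lem:max}. The first is replaced by the remark that a point outside $J^+(K)\cap J^-(K)$ lies outside one of the two sets.

Summing monotone functions over an exhaustion is an established technique, see \cite{MuSa,MinSteep} and especially \cite[Sec.~2]{BeSu2}. Likewise, the supremum over the past is the usual order-theoretic formula for the least isotone majorant of a function. We are not aware of an earlier use of it as in Lemma~\ref{lem:max}.


\section{Completeness}\label{sec:complete}

We now deduce Theorem~\ref{mainthm}. The arguments in this section are known in substance, and we give them in full so that the proof is self-contained.

\subsection{Topology of the null distance}

Let $\tau$ be a time function on a spacetime $(M,g)$. It is immediate from the definition that $\nulld_\tau$ is symmetric, obeys the triangle inequality, and satisfies
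\begin{equation}\label{eq:causalpair}
 \nulld_\tau(p,q)=\tau(q)-\tau(p)\quad\text{if }p\leq q.
\end{equation}
Parts (i) and (ii) of the next lemma are due to Sormani and Vega~\cite[Props.~3.14 and 3.15]{SoVe}, and part (iii) to Allen and Burtscher~\cite[Thm.~1.6]{AlBu}.

\begin{lem}\label{lem:top}
\leavevmode
\begin{enumerate}
 \item The null distance is finite, and $p_n\to p$ in $M$ implies $\nulld_\tau(p_n,p)\to0$.
 \item If $\nulld_\tau$ is definite, then it induces the manifold topology.
 \item If $h$ is a complete Riemannian metric and $\tau(q)-\tau(p)\geq d_h(p,q)$ whenever $p\leq q$, then $(M,\nulld_\tau)$ is a complete metric space.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $p_n\to p$ and $r\ll p$. For large $n$ we have $r\leq p_n$, and \eqref{eq:causalpair} gives $\nulld_\tau(p_n,p)\leq\tau(p_n)+\tau(p)-2\tau(r)$. Let $n\to\infty$ and then $r\to p$. It follows also that the points at finite distance from a given one form an open and closed set, which must be $M$.

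(ii) Let $U$ be a relatively compact open neighborhood of $p$. By (i) the function $\nulld_\tau(p,\cdot)$ is continuous, so it is at least some $\delta>0$ on $\partial U$. A piecewise causal path from $p$ that leaves $U$ meets $\partial U$, and thus has null length at least $\delta$. Hence $U$ contains the open $\nulld_\tau$-ball of radius $\delta$ about $p$. Together with (i) this proves the claim.

(iii) Applying the hypothesis to each piece of a piecewise causal path gives $\nulld_\tau\geq d_h$. Thus $\nulld_\tau$ is definite, and every $\nulld_\tau$-Cauchy sequence is $d_h$-Cauchy. Such a sequence converges in $M$, and by (i) also with respect to $\nulld_\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{mainthm}}

\begin{proof}[\unskip\nopunct]
Fix a complete Riemannian metric $h$ by (B). If $(M,g)$ is globally hyperbolic, the time function of Theorem~\ref{thm:steep} satisfies the hypothesis of Lemma~\ref{lem:top}(iii). This proves that (i) implies (ii).

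Conversely, suppose that $(M,\nulld_\tau)$ is a complete metric space. The existence of $\tau$ excludes closed causal curves. Step~1 below is the argument of \cite{BGH}, and Step~2 is the classical limit curve argument (compare \cite[Sec.~2]{BeSu2}).

\medskip
\textbf{Step 1. The function $\tau$ is Cauchy.}
Let $\gamma\colon[0,b)\to M$, $b\leq\infty$, be a future-directed causal curve on which $\tau$ is bounded above. Then $\tau\circ\gamma$ has a finite limit at $b$, so $\nulld_\tau(\gamma(s),\gamma(s'))\to0$ as $s,s'\to b$ by \eqref{eq:causalpair}. By completeness and Lemma~\ref{lem:top}(ii), $\gamma$ has a future endpoint in $M$. Therefore $\tau\to\infty$ along every future-inextendible causal curve, and dually $\tau\to-\infty$ along every past-inextendible one. Being continuous and strictly increasing, $\tau$ takes each real value exactly once on every inextendible causal curve.

\medskip
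\textbf{Step 2. Causal diamonds are compact.}
Let $p,q\in M$, and let $(x_n)_n$ be a sequence in
\[
 A:=J^+(p)\cap\{\tau\leq\tau(q)\}.
\]
Join $p$ to $x_n$ by a causal curve, and continue along the flow of an $h$-unit future-directed timelike vector field. Parametrizing by $h$-arclength, we obtain curves $\gamma_n\colon[0,\infty)\to M$ with $\gamma_n(0)=p$ and $\gamma_n(s_n)=x_n$ for some $s_n\geq0$. By (C) we may assume that they converge to a future-inextendible causal curve $\gamma$.

By Step~1 there is an $S$ with $\tau(\gamma(S))>\tau(q)$. For large $n$ we then have $\tau(\gamma_n(S))>\tau(q)\geq\tau(x_n)$, and so $s_n<S$. Along a subsequence $s_n\to s$, and $x_n\to\gamma(s)\in A$. Thus $A$ is compact. Dually, $J^-(q)\cap\{\tau\geq\tau(p)\}$ is compact, and the intersection of these two sets is $J^+(p)\cap J^-(q)$.
\end{proof}


\section{Completely uniform temporal functions}\label{sec:uniform}

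The proof of Theorem~\ref{mainthm} is finished. In \cite[Thm.~4.2(ii)]{BGH} it is shown in addition that $\tau$ can be taken from the following class, and that every member of the class works. We now recover this as well.

\begin{defn}[\cite{BeSu2,BGH}]
A time function $\tau$ is \emph{weak temporal} if, for some Riemannian metric $h_0$, each point has a neighborhood $U$ and a constant $C\geq1$ with
\[
 C^{-1}d_{h_0}(p,q)\leq\tau(q)-\tau(p)\leq C\,d_{h_0}(p,q)\quad\text{for all }p\leq q\text{ in }U.
\]
It is \emph{completely uniform} if there is a complete Riemannian metric $h$ such that, at almost every point, $d\tau(v)\geq\|v\|_h$ for all future-directed causal $v$.
\end{defn}

\begin{thm}\label{thm:uniform}
Let $(M,g)$ be a spacetime.
\begin{enumerate}
 \item If $(M,g)$ is globally hyperbolic, then for every Riemannian metric $h$ there is a smooth function that is $h$-steep on $M$. For complete $h$, it is a completely uniform weak temporal function.
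 \item If $\tau$ is a completely uniform weak temporal function, then $(M,\nulld_\tau)$ is a complete metric space.
\end{enumerate}
\end{thm}

Part (i) is the spacetime case of the theorem of Bernard and Suhr. Both parts follow from one smoothing lemma. Smoothing of time functions by convolution and a partition of unity appears in \cite{CGM,MinCone}, and the estimate we use is the commutator argument of Friedrichs~\cite{Fri}.

\begin{lem}\label{lem:smooth}
Let $h$ be a Riemannian metric and $\tau\colon M\to\real$ be continuous. Suppose that in every chart, with coordinates $y$ and Euclidean divergence,
\begin{equation}\label{eq:weak}
 -\int\tau\dive(\psi X)\,dy\geq\int\psi\,\|X\|_h\,dy
\end{equation}
for all smooth future-directed causal vector fields $X$ and all test functions $\psi\geq0$. Then for each $\varepsilon\in(0,\frac14]$ there is a smooth $\sigma$ such that $|\sigma-\tau|\leq\varepsilon$ and $2\sigma$ is $h$-steep on $M$.
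\end{lem}

\begin{proof}
\textbf{Step 1. Mollification in a chart.}
Let $K$ be a compact subset of a chart that carries a $g$-orthonormal frame $E_0,\ldots,E_N$ with $E_0$ future-directed timelike. Consider the fields $X=E_0+\sum_{j\geq1}a_jE_j$ with constant $a\in\real^N$, $|a|\leq1$. Near $K$ they are uniformly bounded in $C^1$ and bounded away from zero. Every future-directed causal vector over $K$ is a positive multiple of a value of one of them.

Let $\rho_\delta$ be a standard mollifier and $\tau_\delta:=\rho_\delta*\tau$. For $x\in K$ put $\psi(y):=\rho_\delta(x-y)$ and $Y(y):=X(y)-X(x)$. Differentiating under the integral, and using $\int\dive(\psi Y)\,dy=0$, we obtain
\[
 d\tau_\delta(X(x))=-\int\tau\dive(\psi X)\,dy+\int(\tau-\tau(x))\dive(\psi Y)\,dy.
\]
On $\supp\psi$ we have $|Y|=O(\delta)$ and $|\dive Y|=O(1)$, while $\int|\nabla\psi|\,dy=O(1/\delta)$. Thus $\int|\dive(\psi Y)|\,dy=O(1)$, and the last term tends to $0$ with $\delta$ by uniform continuity of $\tau$. By \eqref{eq:weak}, the first term is at least $\|X(x)\|_h-o(1)$. Both estimates are uniform in $x$ and $a$. Hence, for all small $\delta$,
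\begin{equation}\label{eq:local}
 d\tau_\delta(v)\geq\tfrac34\|v\|_h\quad\text{for all future-directed causal }v\text{ over }K.
\end{equation}

\medskip
\textbf{Step 2. Patching.}
Let $(\theta_k)_{k\geq1}$ be a locally finite smooth partition of unity with compact supports in such charts. Choose mollifications $\tau_k$ that satisfy \eqref{eq:local} and $|\tau_k-\tau|(1+\|d\theta_k\|_h)\leq2^{-k}\varepsilon$ on $\supp\theta_k$. Then $\sigma:=\sum_k\theta_k\tau_k$ is smooth and $|\sigma-\tau|\leq\varepsilon$. Since $\sum_kd\theta_k=0$, every future-directed causal $v$ satisfies
\[
 d\sigma(v)=\sum_k\theta_k\,d\tau_k(v)+\sum_k(\tau_k-\tau)\,d\theta_k(v)\geq\left(\tfrac34-\varepsilon\right)\|v\|_h\geq\tfrac12\|v\|_h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
(i) Take $\tau$ from Theorem~\ref{thm:steep}. Let $X$ and $\psi$ be as in \eqref{eq:weak}, and let $\Phi_s$ be the flow of $X$. For small $s>0$, a change of variables and \eqref{eq:steep} give
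\begin{align*}
 \int\tau\,\frac{(\psi\circ\Phi_{-s})\det D\Phi_{-s}-\psi}{s}\,dy
 &=\int\psi\,\frac{\tau\circ\Phi_s-\tau}{s}\,dy\\
 &\geq\int\frac{\psi}{s}\int_0^s\|X\|_h\circ\Phi_r\,dr\,dy.
\end{align*}
As $s\to0$ this becomes \eqref{eq:weak}, so Lemma~\ref{lem:smooth} provides a smooth $h$-steep function. Such a function is weak temporal: the lower bound follows by integration along causal curves, and the upper bound from smoothness.

(ii) We first check that $\tau$ is locally Lipschitz. Around any point $x$ there are a coordinate ball $B$, a vector $e$ of Euclidean norm $1$, and constants $c,C>0$ with two properties. The constant vectors $e+w$, $|w|\leq c$, are future-directed timelike throughout $B$, and $\tau(q)-\tau(p)\leq C|q-p|$ for all $p\leq q$ in $B$. For distinct $p,q$ sufficiently close to $x$, the point $r:=p+c^{-1}|p-q|e$ lies in $B$, and the straight segments from $p$ and from $q$ to $r$ are future-directed timelike. Hence
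\[
 |\tau(p)-\tau(q)|\leq C(|r-p|+|r-q|)\leq C(1+2/c)|p-q|.
\]

We may therefore integrate by parts, and complete uniformity gives \eqref{eq:weak} for a complete metric $h$. If $p\leq q$, the function $\sigma$ of Lemma~\ref{lem:smooth} yields
\[
 \tau(q)-\tau(p)\geq\sigma(q)-\sigma(p)-2\varepsilon\geq\tfrac12d_h(p,q)-2\varepsilon.
\]
Let $\varepsilon\to0$ and apply Lemma~\ref{lem:top}(iii) to the complete metric $h/4$.
\end{proof}

\end{document}
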